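\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[]{The Sharp Hitting Time Threshold for Extrema of the Fiedler Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach arbitrary graphs to the vertices of a path of length $d$. Lederman and Steinerberger showed that the Fiedler vector has its extrema at the ends of the path if every graph attached at distance $m$ from the nearer end has at most $d/32$ vertices and hitting time at most about $m^2/50$. We remove the first condition and replace $1/50$ by the optimal constant $8/\pi^2$. More precisely, we find the threshold at every position along the path: it is $\kappa(m/d)m^2+O(m)$ for an explicit function $\kappa$. We also answer a question of Lef\`evre: in almost every tree, labelled or unlabelled, neither extremum lies at an end of a longest path.
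\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
Let $G$ be a finite, simple, connected graph with Laplacian
$$(Lf)(v)=\sum_{w\sim v}\big(f(v)-f(w)\big)$$
and eigenvalues $0=\lambda_1(G)<\lambda_2(G)\le\dots$. A \emph{Fiedler vector} is any real eigenvector for $\lambda_2(G)$. It is orthogonal to the constants, and its sign pattern is constrained by the following result \cite{fiedler}.

\begin{thm}[Fiedler]
If $\phi$ is a Fiedler vector, then $\{\phi\ge0\}$ and $\{\phi\le0\}$ both induce connected subgraphs.
\end{thm}

\subsection{The Problem.}
Chung, Seo, Adluru \& Vorperian \cite{chung} conjectured that the two extrema of a Fiedler vector are as far apart as the graph allows. Evans \cite{evans} refuted this with the `Fiedler rose', a star joined to a path by an edge. This leaves two questions. How much can be attached to a path before an extremum leaves its ends? And what happens in a typical tree?

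An \emph{augmented path} consists of a path $P=(v_0,\dots,v_d)$ and any number of \emph{bubbles}. A bubble is a connected graph $B$ that meets $P$ in a single vertex $o=v_k$ with $0<k<d$, its root, and for which $B^\circ=B-o$ is nonempty and connected. The sets $B^\circ$ are disjoint and there are no further edges. We put
$$m=m(B)=\min\{k,d-k\}.$$
We write $\hit(B)$ for the expected number of steps that simple random walk needs to reach $o$, maximized over starting points in $B$. The main theorem of \cite{ls} reads as follows, up to a shift of the indices by one.

\begin{thm}[Lederman \& Steinerberger]
Suppose that $P$ realizes the diameter and that every bubble satisfies $|B|\le d/32$ and $\hit(B)\le m^2/50$. Then every Fiedler vector has its extrema at $v_0$ and $v_d$.
\end{thm}

Sharp results are known for special bubbles. Lef\`evre \cite{lef} analyzed a single rose. Gernandt \& Pade \cite{gern} treated caterpillars and related trees by Schur reduction. Pineda Montoya, Gallego Gonz\'alez, Porras Barrera \& R\'ua Mu\~noz \cite{pineda} recently settled the case in which all bubbles are pendant paths, proving a bound suggested in \cite{ls}. We know of no earlier sharp result for general bubbles.

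As for the second question, Lef\`evre \cite{lef} found that about $2.5\%$ of the unlabelled trees on $20$ vertices are counterexamples and asked whether this proportion tends to $1$. The question is raised again in \cite[\S2.2]{ls}, with a heuristic argument in favor.

\section{Main Results}

\subsection{The Sharp Threshold.}
For $0\le r\le a\le\pi/2$ with $a>0$, let
\begin{align*}
K(a,r)&=\frac1{a^2}\Big(r^2+\frac{2r}{\sin r}(\cos r-\cos a)\Big),\\
\Theta(a,r)&=\frac\pi2+\arctan\frac{\cos a\,\sin r}{1-\cos(a+r)},
\end{align*}
where $r/\sin r=1$ at $r=0$. Given $0<x\le1/2$, we call $(a,r)$ \emph{admissible} if $\frac{1-x}{x}a\le\Theta(a,r)$, and we define
$$\kappa(x)=\inf\{K(a,r):(a,r)\text{ admissible}\}.$$
With $\sinc t=(\sin t)/t$, Lemma \ref{lem:calc} below gives
\begin{equation}\label{eq:kappa}
\frac8{\pi^2}\le\sinc^2\frac{\pi x}{2}\le\kappa(x)\le\sinc^2\frac{\pi x}{4(1-x)}<1.
\end{equation}
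Thus $\kappa(1/2)=8/\pi^2=0.81\ldots$, and $\kappa(x)\to1$ as $x\to0$.

\begin{theorem}\label{thm:main}
Let $G$ be an augmented path in which every bubble satisfies
$$\hit(B)<\kappa(m/d)\,m^2,\qquad m=m(B).$$
In particular, it is enough that $\hit(B)<8m^2/\pi^2$. Then $\lambda_2(G)$ is simple, the Fiedler vector is strictly monotone along $P$, and its extrema are attained at $v_0$ and $v_d$ and nowhere else.
\end{theorem}

The bubbles may contain cycles, their number and size are unrestricted, and $P$ need not realize the diameter. The proof also allows us to add any number of pendant paths of length less than $m$. When only such paths are present, the conclusion is due to \cite{pineda}, where length exactly $m$ is treated as well.

\subsection{Extremal Examples.}
The function $\kappa$ cannot be increased anywhere. A \emph{broom} is a path of length $p$ starting at the root, with $M$ leaves attached to its other end (see Figure \ref{fig:broom}). The case $p=1$ is the rose.

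\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[very thick] (0,0)--(10,0);
\foreach \x in {0,...,10} \filldraw (\x,0) circle (0.06);
\draw[thick] (4,0)--(4,1.2);
\filldraw (4,0.6) circle (0.06);
\filldraw (4,1.2) circle (0.06);
\foreach \x in {-3,...,3}{\draw (4,1.2)--(4+0.3*\x,1.9); \filldraw (4+0.3*\x,1.9) circle (0.05);}
\node at (0,-0.45) {$v_0$};
\node at (4,-0.45) {$v_m$};
\node at (10,-0.45) {$v_d$};
\node at (5.1,0.65) {$p$ edges};
\node at (6.2,1.9) {$M$ leaves};
\end{tikzpicture}
\end{center}
\caption{A path with one broom.}\label{fig:broom}
\end{figure}

\begin{theorem}\label{thm:sharp}
For all integers $m,d$ with $3\le m\le d/2$ there is a broom $B$ rooted at $v_m$ with
$$\hit(B)\le\kappa(m/d)\,m^2+7m$$
such that $P$ is the unique longest path of $P\cup B$, and no Fiedler vector of $P\cup B$ attains both its maximum and its minimum on $\{v_0,v_d\}$.
\end{theorem}

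At the midpoint this agrees with Lef\`evre's computation \cite{lef} that a central rose becomes a counterexample at about $4m^2/\pi^2$ leaves. His example already shows that no uniform constant above $8/\pi^2$ is possible. Theorem \ref{thm:main} shows that no other bubble forces a smaller one.

\subsection{Typical Trees.}
The next statement is an inverse result of the kind requested in \cite{ls}. Let $s_k$ be the number of vertices in the component of $G-v_k$ that contains $v_0$.

\begin{proposition}
Let the augmented path $G$ be a tree. If $20ks_k\le d^2$ and some bubble rooted at $v_k$ has $\hit(B)>4ks_k$, then no Fiedler vector has an extremum at $v_0$.
\end{proposition}

Near an end of a longest path in a random tree, this obstruction has a fair chance of appearing at each length scale. That leads to an answer to Lef\`evre's question.

\begin{theorem}\label{thm:random}
There are $c,C>0$ such that the following holds. Choose a tree uniformly among the labelled trees, or uniformly among the unlabelled trees, on $n$ vertices. With probability at least $1-Cn^{-c}$, no Fiedler vector attains its maximum or its minimum at an end of any longest path.
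\end{theorem}

We do not determine the best exponent $c$.

\section{Proofs}

\subsection{Preliminaries.}
\begin{lemma}\label{lem:calc}
We have $0\le\partial_rK\le1$ and $(r/a)^2\le K(a,r)\le1$. The function $\Theta$ is nondecreasing in $r$, and $\Theta(sa,sr)\ge\Theta(a,r)$ for $0<s\le1$. Moreover, \eqref{eq:kappa} holds.
\end{lemma}

\begin{proof}
We have $a^2\partial_rK=2(\cos r-\cos a)(r/\sin r)'$, where $0\le2(\cos r-\cos a)\le a^2$ and $0\le(r/\sin r)'\le1$. Since $K(a,a)=1$, the claims on $K$ follow.

If $r=0$ or $a=\pi/2$, then $\Theta$ takes its least value $\pi/2$. Otherwise
\begin{equation}\label{eq:Theta}
-\tan\Theta(a,r)=\tan a+\frac{\sec a-\cos r}{\sin r}=\tan a+\tan\frac r2+\frac{\sec a-1}{\sin r}.
\end{equation}
The $r$-derivative is $(1-\sec a\cos r)/\sin^2r\le0$. Evaluated at $(sa,sr)$, the last expression increases with $s$, because $(\sec sa-1)/s$ and $s/\sin sr$ do. This proves the claims on $\Theta$.

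Finally, $\Theta(a,r)\le\Theta(a,a)=\frac\pi2+\arctan(\frac12\cot a)\le\pi-a$. Hence an admissible pair has $a\le\pi x$ and $K(a,r)\ge K(a,0)=\sinc^2(a/2)\ge\sinc^2(\pi x/2)$. The upper bound in \eqref{eq:kappa} comes from the admissible pair $(\frac{\pi x}{2(1-x)},0)$.
\end{proof}

Attaching bubbles cannot increase $\lambda_2$. Indeed, as in \cite[Lemma 1]{ls}, extending a function $f$ by constants to the new bubbles preserves $\langle f,Lf\rangle$ and does not decrease $\min_t\|f-t\|^2$. Thus, for each bubble $B$,
\begin{equation}\label{eq:mono}
\lambda_2(G)\le\lambda_2(P\cup B)\le\lambda_2(P)=2-2\cos\frac{\pi}{d+1}.
\end{equation}
Whenever $0<\lambda\le\lambda_2(P)$, we write $\lambda=2-2\cos\theta$ with $0<\theta\le\pi/(d+1)$ and put
$$\tau=\tan\frac\theta2,\qquad c_j=\frac{\cos(j+\frac12)\theta}{\cos(\theta/2)}=\cos j\theta-\tau\sin j\theta.$$
Then $\lambda=2\tau\sin\theta$, and $0\le c_m<1$ for $1\le m\le d/2$. We also have
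\begin{equation}\label{eq:sums}
2\tau\sum_{i=1}^p\sin i\theta=1-\cos p\theta+\tau\sin p\theta,\qquad
\tau+2\tau\sum_{i=1}^p\cos i\theta=\sin p\theta+\tau\cos p\theta.
\end{equation}

On a pendant path, a solution of $LF=\lambda F$ is proportional to $c_j$, where $j$ is the distance to the tip. Suppose that $B$ is rooted at $o=v_m$, that a function $F$ on $P\cup B$ solves this equation on $P-o$, and that $c_mc_{d-m}\ne0$. Since $c_{j-1}/c_j=\cos\theta+\sin\theta\tan(j+\frac12)\theta$, we get
\begin{equation}\label{eq:root}
((L-\lambda)F)(o)=-J-F(o)\sin\theta\,\big(\tan(m+\tfrac12)\theta+\tan(d-m+\tfrac12)\theta\big).
\end{equation}
Here $J=\sum_{w\in B^\circ,\,w\sim o}(F(w)-F(o))$. If $LF=\lambda F$ on $B^\circ$, then summing over $B^\circ$ gives $J=\lambda\sum_{B^\circ}F$.

On a graph with $\lambda\le\lambda_2$, the form $\mathcal Q(f,g)=\langle f,(L-\lambda)g\rangle$ has at most one negative eigenvalue. If $\mathcal Q(\chi,\chi)<0$, it is therefore positive semidefinite on the $\mathcal Q$-orthogonal complement of $\chi$. Consequently,
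\begin{equation}\label{eq:inertia}
\mathcal Q(\chi,\chi)<0,\quad\mathcal Q(F,\chi)=0,\quad\mathcal Q(F,F)\le0\quad\Longrightarrow\quad LF=\lambda F.
\end{equation}

Let $L_B$ be the principal submatrix of $L$ on $B^\circ$ and let $\mu(B)>0$ be its least eigenvalue. By Perron--Frobenius theory, $\mu(B)$ has a positive eigenvector, the \emph{ground state}, which we extend by zero. For $\lambda<\mu(B)$ the matrix $(L_B-\lambda)^{-1}$ has nonnegative entries. In that case the unique solution of $Lu=\lambda u$ on $B^\circ$ with $u(o)=1$ is
$$u_B=1+\lambda(L_B-\lambda)^{-1}\mathbf 1\ge1.$$

\subsection{Reduction to One Bubble.}
We call a bubble $B$ \emph{dangerous} if there are $0<\lambda\le\lambda_2(P\cup B)$ and $\psi:B\to[0,1]$ with
\begin{equation}\label{eq:danger}
L\psi=\lambda\psi\ \text{ on }B^\circ,\qquad\max\psi=1,\qquad\psi(o)\le c_{m(B)}.
\end{equation}
A pendant path of length $j<m$ is not dangerous, since $c_j>c_m$. The next lemma combines the Schur reduction of \cite{gern} with a comparison to the bare path, as in \cite{ls} and \cite[\S5]{pineda}.

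\begin{lemma}\label{lem:reduce}
If no bubble is dangerous, then the conclusion of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_2(G)$ and recall \eqref{eq:mono}. Each bubble has $\lambda<\mu(B)$, since otherwise its ground state would make it dangerous. Likewise $c_m\max u_B<1$, since otherwise $u_B/\max u_B$ would make it dangerous.

Let $\phi$ be a Fiedler vector and $f_k=\phi(v_k)$. On a bubble rooted at $v_k$ we have $\phi=f_ku_B$. With $L_P$ the Laplacian of the path, it follows that
$$(L_Pf)_k=\lambda\nu_kf_k,\qquad\nu_k=1+\sum_{B\text{ at }v_k}\ \sum_{B^\circ}u_B\ge1.$$
This recurrence determines $f$ from $f_0$. So $\lambda$ is simple and we may take $f_0=1$. Since $\sum\nu_kf_k=0$, Fiedler's theorem shows that $f$ is nonnegative on an initial interval and negative on the nonempty remainder. Therefore
$$f_k-f_{k+1}=\lambda\sum_{i\le k}\nu_if_i=-\lambda\sum_{i>k}\nu_if_i>0\qquad(0\le k<d).$$
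Let $B$ be rooted at $v_k$. If $f_k\le0$, then $\phi\le0$ on $B$. If $f_k>0$, then $m\le k$ and variation of constants give
$$f_k\le f_m=c_m-\lambda\sum_{0<i<m}(\nu_i-1)f_i\,\frac{\sin(m-i)\theta}{\sin\theta}\le c_m,$$
so $\phi\le c_m\max u_B<1$ on $B$. Thus $v_0$ is the only maximum. By symmetry, $v_d$ is the only minimum.
\end{proof}

\subsection{From a Bubble to a Weighted Path.}
We now replace an arbitrary bubble by masses $\beta_i$ on a path, by averaging over level sets of the Green function. This is a discrete relative of Hersch's harmonic transplantation \cite{hersch}. The essential point is that all masses but the last are at least $1$.

\begin{lemma}\label{lem:sym}
Let $\psi:B\to[0,1]$ satisfy \eqref{eq:danger} and put $J=\lambda\sum_{B^\circ}\psi$. There are an integer $N\ge0$, a number $0\le\delta<1$, and masses $\beta_1,\dots,\beta_N\ge1$ and $\beta_{N+1}\ge\delta$ such that
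\begin{align}
\hit(B)&\ge2\sum_i i\beta_i-(N+\delta),\label{eq:hit}\\
\mathsf S:=2\tau\sum_i\beta_i\sin i\theta&=1-\psi(o),\label{eq:S}\\
\mathsf C:=\tau+2\tau\sum_i\beta_i\cos i\theta&\le\frac{J}{\sin\theta}+\tau\psi(o).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
In this proof $L$ is the Laplacian of $B$. Choose $v$ with $\psi(v)=1$, so that $v\ne o$. Let $g$ solve $Lg=\mathbf 1_v-\mathbf 1_o$ with $g(o)=0$. By the maximum principle, $0\le g\le R:=g(v)$. Put $N=\lfloor R\rfloor$ and $\delta=R-N$.

Summing $Lg$ over $\{g>s\}$, for $0\le s<R$, shows that the increments of $g$ along the edges entering this set add up to $1$. Hence at every vertex $w$,
\begin{equation}\label{eq:flow}
\sum_{w'\sim w}(g(w')-g(w))_+\le1,\qquad\sum_{w'\sim w}(g(w)-g(w'))_+\le1.
\end{equation}
For $0<s\le R$, the sum of $Lg$ over any component of $\{g\ge s\}$ is positive, so the component contains $v$. These sets are therefore connected. We can thus grow a spanning tree from $v$ in which the parent $w^*$ of each $w\ne v$ has $g(w^*)\ge g(w)$.

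The expected hitting time $H$ of $o$ satisfies $LH=\deg$ on $B^\circ$. Hence
\begin{equation}\label{eq:green}
\begin{split}
\hit(B)\ge H(v)&=\langle g,LH\rangle=\sum_{\{w,w'\}\in E(B)}\big(g(w)+g(w')\big)\\
&\ge\sum_{w\ne v}2g(w)+\sum_{w\ne v}\big(g(w^*)-g(w)\big)\ge2\sum_wg(w)-R.
\end{split}
\end{equation}
In the last step we kept only the increments on the tree path from $o$ to $v$, which add up to $R$.

For integers $i\ge0$ define functions on $B$ by
$$\Lambda_i=(1-|g-i|)_+,\qquad\omega_i=\mathbf 1_o+L\min(g,i)=\mathbf 1_v-L(g-i)_+.$$
Then $\sum_w\omega_i(w)=1$, and $\omega_i=\mathbf 1_v$ for $i\ge R$. Let $1\le i\le R$. If $g(w)<i$, then $\omega_i(w)=\sum_{w'\sim w}(g(w')-i)_+$. If $g(w)\ge i$, then $\omega_i(w)=\sum_{w'\sim w}(i-g(w'))_+$. By \eqref{eq:flow},
$$0\le\omega_i\le\Lambda_i\qquad(1\le i\le R).$$
For $i\ge1$ set
$$\beta_i=1+\langle\Lambda_i-\omega_i,\psi\rangle.$$
Since $0\le\psi\le1$, we have $1\le\beta_i\le\sum_w\Lambda_i(w)$ for $i\le N$. For $i>N$ we have $\beta_i=\langle\Lambda_i,\psi\rangle$. This obeys the same upper bound, is at least $\Lambda_{N+1}(v)=\delta$ for $i=N+1$, and vanishes for larger $i$. As $\sum_ii\Lambda_i=g$, inequality \eqref{eq:green} gives \eqref{eq:hit}.

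Finally, let
$$z_i=1-\langle\omega_i,\psi\rangle=1-\psi(o)-\lambda\langle\min(g,i),\psi\rangle.$$
Then $z_0=1-\psi(o)$, $z_0-z_1\le J$, and $z_i=0$ for $i\ge R$. The identity $\Lambda_i=2\min(g,i)-\min(g,i-1)-\min(g,i+1)$ gives
$$z_{i+1}+z_{i-1}-2\cos\theta\,z_i=\lambda\beta_i\qquad(i\ge1).$$
Summation by parts yields $\lambda\sum\beta_i\sin i\theta=z_0\sin\theta$ and $\lambda\sum\beta_i\cos i\theta=z_0\cos\theta-z_1$. Dividing by $\sin\theta$ gives \eqref{eq:S} and \eqref{eq:C}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
\begin{proof}
By Lemma \ref{lem:reduce} it suffices to show that a dangerous bubble has $\hit(B)\ge\kappa(m/d)m^2$. We may assume that $o=v_m$. Take $\lambda,\psi$ as in \eqref{eq:danger} and apply Lemma \ref{lem:sym}. We have $\hit(B)\ge\max\{1,N^2\}$ by \eqref{eq:hit}, and $\kappa<1$. So we may assume that $m\ge2$ and $N+1\le m$. Put
$$a=m\theta,\qquad b=(d-m)\theta,\qquad\sigma=(N+1)\theta\le a.$$
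By \eqref{eq:S},
\begin{equation}\label{eq:Slow}
\mathsf S\ge1-c_m=1-\cos a+\tau\sin a.
\end{equation}

{\bf Part 1: an admissible pair.} We find $r\in[0,\sigma]$ and $q\ge\max\{\mathsf C,\sin a\}$ such that $(a,r)$ is admissible for $x=m/d$ and
\begin{equation}\label{eq:r}
r=0\qquad\text{or}\qquad q\sin r+\cos a\cos r=1.
\end{equation}
If $b\le\pi/2$, we take $r=0$ and any large $q$.

Now let $b>\pi/2$. Then $a+\theta/2<\pi/2$ and $b+\theta/2<\pi$, so $c_{d-m}<0<c_m$. Extend $\psi$ to a function $F$ on $P\cup B$ that solves $LF=\lambda F$ away from $o$. By \eqref{eq:root}, $(L-\lambda)F=\gamma\mathbf 1_o$, where
$$\gamma=\psi(o)\,j\sin\theta-J,\qquad j=-\tan(a+\theta/2)-\tan(b+\theta/2).$$
Let $\chi$ be the ground state of the arm $v_{m+1},\dots,v_d$. Its eigenvalue is $2-2\cos\frac{\pi}{2(d-m)+1}<\lambda$, so $\mathcal Q(\chi,\chi)<0$. Also $\mathcal Q(F,\chi)=0$ and $\mathcal Q(F,F)=\gamma\psi(o)$. Hence \eqref{eq:inertia} rules out $\gamma<0$.

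Thus $0<J\le\psi(o)j\sin\theta$, and in particular $j>0$. Using \eqref{eq:C} and $c_m\le\cos a$, we obtain
\begin{align*}
\mathsf C\le c_m(j+\tau)&=-\sin a-\tau\cos a+\tau c_m+c_m|\tan(b+\theta/2)|\\
&\le-\sin a+\cos a\,|\tan b|=:q.
\end{align*}
Since $\beta_i\ge1$ for $i\le N$, formula \eqref{eq:sums} gives
$$\mathsf C\sin\sigma-\mathsf S\cos\sigma=\tau\sin\sigma+2\tau\sum_{i\le N}\beta_i\sin(\sigma-i\theta)\ge1-\cos\sigma.$$
With \eqref{eq:Slow} this yields $q\sin\sigma+\cos a\cos\sigma\ge1$. So $q>0$, and Cauchy--Schwarz gives $q\ge\sin a$. By continuity, the equation in \eqref{eq:r} has a solution $r\in(0,\sigma]$. By \eqref{eq:Theta} that equation says $b=\Theta(a,r)$, so $(a,r)$ is admissible.

{\bf Part 2: the hitting time.} Let $A_1=\cos r+r\sin r>0$ and $A_2=\sin r-r\cos r\ge0$. The function
$$h(s)=s-A_1\sin s+A_2\cos s=\int_r^st\sin(s-t)\,dt$$
is nonnegative on $[0,\pi/2]$. Put $Q_p=\sum_{i=1}^p(2h(i\theta)-\theta)$. From \eqref{eq:hit} and the lower bounds on the $\beta_i$,
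\begin{equation}\label{eq:dual}
\theta\hit(B)\ge\frac{A_1\mathsf S-A_2(\mathsf C-\tau)}{\tau}+(1-\delta)Q_N+\delta Q_{N+1}.
\end{equation}
If $N\theta<r$, then $2h(\sigma)\le\sigma\theta^2\le m\theta^3\le\theta$, because $m\pi^2<(2m+1)^2$ for $m\ge2$. In that case $Q_{N+1}\le Q_N$. So in all cases $\min\{Q_N,Q_{N+1}\}=Q_p$ for some $p$ with $\rho:=p\theta\in[r,a]$.

We evaluate $Q_p$ by \eqref{eq:sums} and insert \eqref{eq:Slow} and $\mathsf C\le q$ into \eqref{eq:dual}:
$$\theta\hit(B)\ge\theta p^2+\frac{A_1}{\tau}\big(\cos\rho-\cos a+\tau(\sin a-\sin\rho)\big)-\frac{A_2}{\tau}\big(q-\sin\rho-\tau\cos\rho\big).$$
As $c_m\ge0$, we have $\cos t\ge\tau\sin t$ on $[0,a]$, and hence $\sin a-\sin\rho\ge\tau(\cos\rho-\cos a)$. Moreover $q\ge\sin\rho$ and
$$\frac1\tau\le\frac2\theta\le\frac2{\sin\theta}=\frac{1+\tau^2}{\tau}.$$
Dropping the nonnegative term $A_2\cos\rho$, we conclude that
$$\theta^2\hit(B)\ge\Phi(\rho):=\rho^2+2A_1(\cos\rho-\cos a)-2A_2(q-\sin\rho).$$
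Since $\Phi'=2h\ge0$, we have $\Phi(\rho)\ge\Phi(r)$.

It remains to check that $\Phi(r)=a^2K(a,r)$. This is immediate for $r=0$. For $r>0$, \eqref{eq:r} gives $q-\sin r=(\cos r-\cos a)\cot r$, and $A_1-A_2\cot r=r/\sin r$. Therefore $\hit(B)\ge K(a,r)m^2\ge\kappa(m/d)m^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}.}
Let $B$ be a tree, and let $n_e$ be the number of vertices that the edge $e$ separates from the root. Applying $L$ verifies the standard formulas
\begin{equation}\label{eq:tree}
H(w)=\sum_e(2n_e-1),\qquad(L_B^{-1}\mathbf 1)(w)=\sum_en_e.
\end{equation}
Here $H$ is the expected hitting time of $o$, and $e$ runs over the path from $w$ to $o$. In particular, a broom has $\hit(B)=p^2+2Mp+1$.

\begin{proof}
Write $\kappa=\kappa(m/d)$ and $\ell=m+\frac12$. Choose an admissible pair with $K(a,r)m^2\le\kappa m^2+1$, and put
$$\theta_0=a/\ell,\qquad p=\max\{1,\lceil r/\theta_0\rceil\}.$$
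Assume for now that $p\le m-2$. The function
$$M_0(\theta)=\frac{c_{p+1}-c_m}{2\tau\sin p\theta}
=\frac{\sin((m+p+2)\theta/2)}{\sin p\theta}\cdot\frac{\sin((m-p-1)\theta/2)}{\sin(\theta/2)}$$
is nonincreasing on $(0,\pi/(2m+1)]$. Indeed, both factors are positive and nonincreasing, because $t\cot t$ decreases. Let $B$ be the broom with handle length $p$ and $M=\lfloor M_0(\theta_0)\rfloor+2$ leaves. Its depth is less than $m$, so $P$ is the unique longest path.

{\bf Part 1: an extremum moves.} Suppose that a Fiedler vector $\phi$ has its maximum $\phi(v_0)=1$ at $v_0$ and its minimum at $v_d$. Let $\lambda=2-2\cos\theta<1$ be its eigenvalue. Then $\phi(o)=c_m\ge0$.

We first show that $\theta\ge\theta_0$. Otherwise $\alpha:=\ell\theta<a$, so $c_m>0$. Since $\phi(v_d)c_{d-m}=c_m$, the angle $\alpha':=(d-m+\frac12)\theta$ lies in $(\pi/2,\pi)$. The values $\phi_0=c_m,\phi_1,\dots,\phi_p$ on the handle satisfy $\phi_1\sin p\theta=c_m\sin(p-1)\theta+\phi_p\sin\theta$ and $\phi_p\le1$. Hence
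$$J=\phi_1-c_m\le\sin\theta\,\frac{1-c_m\cos p\theta}{\sin p\theta}.$$
Now \eqref{eq:root}, \eqref{eq:Theta} and $1/c_m\le\sec\alpha$ give $-\tan\alpha'\le-\tan\Theta(\alpha,p\theta)$. With $s=\alpha/a$ we have $sr\le p\theta\le\alpha$. Lemma \ref{lem:calc} then yields the contradiction
$$\alpha'\ge\Theta(\alpha,p\theta)\ge\Theta(sa,sr)\ge\Theta(a,r)\ge\frac{d-m}{m}\,a>\frac{d-m+\frac12}{m+\frac12}\,\alpha=\alpha'.$$

The solutions of $L\psi=\lambda\psi$ on $B^\circ$ are the multiples of the function $\psi$ that equals $1$ on the leaves and
$$c_{p+1-i}-2\tau(M-1)\sin(p-i)\theta$$
at distance $i\le p$ from the root. Since $M-1>M_0(\theta_0)\ge M_0(\theta)$, we have $\psi(o)<c_m$. On $B$ we have $\phi=t\psi$ with $t\le1$ and $t\psi(o)=c_m$. This forces $\psi(o)<0$.

It follows that $\mu(B)<\lambda$. Indeed, $\lambda<\mu(B)$ would give $\psi=\psi(o)u_B<0$, and $\lambda=\mu(B)$ would give $\psi(o)=0$. So the ground state $\chi$ of $B$ has $\mathcal Q(\chi,\chi)<0$.

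Let $F=\min(\phi,0)$ on $v_{m+1},\dots,v_d$ and $F=0$ elsewhere. Then $\mathcal Q(F,\chi)=0$. Since $\phi(o)\ge0$, we have $LF\ge\lambda F$ wherever $F<0$, so $\mathcal Q(F,F)\le0$. By \eqref{eq:inertia}, $LF=\lambda F$. This is impossible, because $F\le0$ and $F(v_d)<0$, so that $F$ is not orthogonal to the constants.

{\bf Part 2: the hitting time.} The definition of $M_0$ gives
$$\hit(B)\le p^2+2pM_0(\theta_0)+4p+1\le\frac{\theta_0}{2\sin(\theta_0/2)}\,\ell^2K(a,p\theta_0)+4p+1.$$
The fraction is at most $1+\theta_0^2/10$, and $\ell\theta_0\le\pi/2$. By Lemma \ref{lem:calc}, $K(a,p\theta_0)\le\min\{1,K(a,r)+\theta_0\}$. Hence
$$\hit(B)\le K(a,r)m^2+3m+4p+2\le\kappa m^2+7m.$$

If instead $p>m-2$, then $r/a>(m-2)/\ell$, and $K\ge(r/a)^2$ gives $\kappa m^2\ge m^2-5m-1$. In this case we run the construction with the admissible pair $(\frac{\pi m}{2(d-m)},0)$, for which $p=1$. Part 1 applies unchanged. Since $M_0\le M_0(0+)=(m+3)(m-2)/2$, we get $\hit(B)\le m^2+m\le\kappa m^2+7m$.
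\end{proof}

\subsection{Proof of the Proposition.}
\begin{proof}
Suppose that a Fiedler vector has $\phi(v_0)=\max\phi=1$. By \eqref{eq:mono}, $\eta:=\lambda_2ks_k\le1/2$. For $i\le k$, summing $L\phi=\lambda_2\phi$ over the component of $G-v_i$ containing $v_0$ gives $\phi(v_{i-1})-\phi(v_i)\le\lambda_2s_k$. Thus $\phi(v_k)\ge1-\eta>0$.

Regard the branch at $v_k$ that contains $v_d$ as a second bubble. Since $k^2\le ks_k\le d^2/20$, its hitting time is at least $(d-k)^2>d^2/5\ge4ks_k$. By Fiedler's theorem, $\phi>0$ on at least one of the two bubbles, say $B'$. There $\phi=\phi(v_k)+\lambda_2L_{B'}^{-1}\phi\ge\phi(v_k)$, and therefore $\phi\ge\phi(v_k)(1+\lambda_2L_{B'}^{-1}\mathbf 1)$. By \eqref{eq:tree},
$$\max\phi\ge(1-\eta)\big(1+\tfrac12\lambda_2\hit(B')\big)>(1-\eta)(1+2\eta)\ge1,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}.}
We treat both models at once. From now on $c,C$ are positive constants that may change from line to line. Give an isomorphism class $T$ of rooted or unrooted trees the weight
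$$W(T)=\frac{\zeta^{|T|}}{|\mathrm{Aut}\,T|}\quad\text{(labelled)},\qquad W(T)=\zeta^{|T|}\quad\text{(unlabelled)}.$$
In the labelled case $\zeta=1/e$. In the unlabelled case $\zeta=0.338\ldots$ is the radius of convergence of the generating function of rooted trees. In both cases the random tree has law proportional to $W$. We use three classical facts of Cayley, P\'olya and Otter (see \cite{otter} and \cite[Ch.~VII]{fs}):
\begin{itemize}
\item the rooted trees have total weight $1$;
\item the rooted trees with $s$ vertices have total weight $\asymp s^{-3/2}$;
\item the unrooted trees with $n$ vertices have total weight $\asymp n^{-5/2}$.
\end{itemize}

A rooted tree is a root together with a multiset of rooted trees. Under the probability measure $W$, the multiplicities $X_U$ of the rooted trees $U$ in this multiset are therefore independent. With $w=W(U)$, the variable $X_U$ is Poisson with mean $w$ in the labelled case, and $\mathbb P(X_U=j)=(1-w)w^j$ in the unlabelled case. In both cases,
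\begin{equation}\label{eq:X}
e^{-w-w^2}\le\mathbb P(X_U=0)\le e^{-w},\qquad|\mathbb Ee^{itX_U}|\le e^{-w(1-\cos t)}.
\end{equation}
Write $\hgt$ for height. Conditioning on $\hgt\le h$ sets $X_U=0$ for $\hgt U\ge h$ and leaves the other multiplicities unchanged. Let $e_h=W(\hgt>h)$, with $e_{-1}=1$.

Estimates like (a) and (b) below are standard for critical trees. We include proofs that cover both models.

\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item[(a)] $e_h\le C/(h+1)$ and $\prod_{i=0}^h(1-e_i)\le C(h+1)^{-2}$.
\item[(b)] $\sum_{\hgt T\le h}W(T)e^{c|T|/(h+1)^2}\le2$ and $\sum_{\hgt T\le h}|T|W(T)\le C(h+1)$.
\item[(c)] There is $\varepsilon\in(0,1)$ with the following property. Call a rooted tree \emph{$h$-heavy} if it has height at most $2h$ and the subtree of some vertex at depth $h$ has at least $\varepsilon h^2$ vertices. For large $h$, the $h$-heavy trees have weight at least $c/h$.
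\end{enumerate}
\end{lemma}

\begin{proof}
(a) A tree of height at least $h$ has weight at most $2^{-h}$. So \eqref{eq:X} gives $\exp(-(1+2^{-h})e_{h-1})\le1-e_h\le\exp(-e_{h-1})$. Since $\frac1u+\frac12\le\frac1{1-e^{-u}}\le\frac1u+\frac12+\frac u{12}$ for $u>0$,
$$\frac1{(1+2^{-h})e_{h-1}}+\frac12\le\frac1{e_h}\le\frac1{e_{h-1}}+\frac12+\frac{e_{h-1}}{12}.$$
The left inequality gives $e_h\le C/(h+1)$. The right one then gives $1/e_h\le h/2+C\log(h+2)$. Hence $\sum_{i=0}^he_i\ge2\log(h+1)-C$.

(b) Let $Y_i(t)=\sum_{\hgt T\le i}W(T)e^{t|T|}$, with $Y_{-1}=0$. The multiset description gives
$$Y_i(t)\le\zeta e^t\exp\big(Y_{i-1}(t)+\xi(t)\big),\qquad1=\zeta\exp(1+\xi(0)).$$
Here $\xi=0$ in the labelled case, and $\xi(t)=\sum_{j\ge2}\frac1j\sum_T(\zeta e^t)^{j|T|}$ otherwise. As $\zeta^2<\zeta$, the function $\xi$ is analytic near $0$. Hence $Y_i(t)\le\exp(Y_{i-1}(t)-1+C_0t)$ for small $t\ge0$.

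Take $t=c/(h+1)^2$ with $c$ small and $4C_0c\le1$. Using $e^u\le1+u+u^2$ on $[0,1]$, induction gives $Y_i(t)\le1+2C_0t(i+1)$ for $i\le h$. So $Y_h(t)\le1+1/(h+1)$, which is the first claim. The second follows from $t\sum_{\hgt T\le h}|T|W(T)\le Y_h(t)-1+e_h$.

(c) Let $q_i$ be the weight of the trees of height at most $h+i$ in which the subtree of some vertex at depth $i$ has at least $\varepsilon h^2$ vertices. For small $\varepsilon$ and large $h$ we have $q_0\ge c\varepsilon^{-1/2}/h-e_h\ge1/h$. By \eqref{eq:X}, $q_{i+1}\ge(1-e_{h+i+1})(1-e^{-q_i})$. Therefore $\min\{q_{i+1},1/h\}\ge(1-C/h)\min\{q_i,1/h\}$, and $q_h\ge c/h$.
\end{proof}

We now cut a tree along a longest path; see \cite{dw} for a continuum version of this decomposition. Fix a large $d$ and put $m_k=\min\{k,d-k\}$. Let $T_0,\dots,T_d$ be independent, where $T_k$ has law $W$ conditioned on $\hgt\le m_k$. Joining their roots by a path gives an augmented path with $s_k=\sum_{i<k}|T_i|$.

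Call $k$ \emph{blocking} if $s_k\le k^2$ and some bubble at $v_k$ has hitting time greater than $4ks_k$. If some $k\le\sqrt d$ is blocking, then the Proposition shows that no Fiedler vector has an extremum at $v_0$.

\begin{lemma}\label{lem:block}
The probability that no $k\le\sqrt d$ is blocking is at most $Cd^{-c}$.
\end{lemma}

\begin{proof}
Let $\gamma=\varepsilon/25$, and let $h$ be large with $3h\le\sqrt d$. Since $1-e_i\ge\zeta$, we have $\mathbb P(|T_i|=s)\le Cs^{-3/2}$ for all $i$. For fixed $\eta>0$, the event that $|T_i|\le\eta h^2$ for all $i<3h$ therefore has probability bounded below. Given this event, $s_{3h}$ has mean at most $C\eta^{1/2}h^2$. Taking $\eta$ small and using Markov's inequality, we get $\mathbb P(s_{3h}\le\gamma h^2)\ge c$.

The events $\{s_k\le\gamma h^2,\ T_k\text{ is $h$-heavy}\}$ for $2h\le k<3h$ are disjoint, since a heavy tree has more than $\gamma h^2$ vertices. Each has probability at least $c/h$, by independence and Lemma \ref{lem:trees}(c). So their union has probability at least some constant $p_0\in(0,1)$.

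Let $h_j=b^j$, where the large integer $b$ is chosen below, and consider those $j$ with $3h_j\le\sqrt d$. Let $\mathcal A_j$ be the event that no $k<3h_j$ is blocking, and put
$$u_j=\mathbb P(\mathcal A_j),\qquad w_j=h_j^{-2}\,\mathbb E[s_{3h_j}\mathbf 1_{\mathcal A_j}].$$
For $j\ge1$, consider the event that some $k\in[2h_j,3h_j)$ has $T_k$ $h_j$-heavy and $s_k-s_{3h_{j-1}}\le\gamma h_j^2$. It has probability at least $p_0$ and is independent of the $T_i$ with $i<3h_{j-1}$. If it occurs and $s_{3h_{j-1}}\le\gamma h_j^2$, then $k$ is blocking. Indeed, $s_k\le2\gamma h_j^2\le k^2$, and by \eqref{eq:tree} some bubble at $v_k$ has hitting time at least $\varepsilon h_j^3>4ks_k$.

Markov's inequality and Lemma \ref{lem:trees}(b) now give
$$u_j\le(1-p_0)u_{j-1}+\frac{w_{j-1}}{\gamma b^2},\qquad w_j\le Cu_{j-1}+\frac{w_{j-1}}{b^2},$$
with $C$ independent of $b$. As $b\to\infty$, the spectral radius of the coefficient matrix tends to $1-p_0$. Fix $b$ so that it is less than $1$. Since $u_0,w_0\le C$, the sequence $u_j$ decays geometrically, uniformly in $d$. Taking the largest allowed $j$ proves the lemma.
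\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
It remains to fix the number of vertices. For $|t|\le\pi$ we have $\sum_ss^{-3/2}(1-\cos st)\ge c|t|^{1/2}$, as the terms with $s\le\pi/|t|$ show. For $d/4\le k\le3d/4$, \eqref{eq:X} and Lemma \ref{lem:trees}(a) therefore give
$$|\mathbb Ee^{it|T_k|}|\le\exp\Big(-\sum_{\hgt U<m_k}W(U)(1-\cos t|U|)\Big)\le\exp\Big(\frac Cd-c|t|^{1/2}\Big).$$
By Fourier inversion, $\sum_{d/4\le k\le3d/4}|T_k|$ takes any given value with probability at most
$$C\int_{-\pi}^\pi e^{-cd|t|^{1/2}}\,dt\le Cd^{-2}.$$
The event in Lemma \ref{lem:block} depends only on the remaining $T_k$. Conditioning on them, we obtain
$$\mathbb P\Big(\sum_k|T_k|=n\text{ and no }k\le\sqrt d\text{ is blocking}\Big)\le Cd^{-2-c}.$$

Call a tree \emph{exceptional} if some Fiedler vector has an extremum at an end $v_0$ of some longest path $(v_0,\dots,v_d)$. Deleting the edges of this path gives rooted trees $T_0,\dots,T_d$ with $\hgt T_k\le m_k$. They determine the tree, and its weight is at most $\prod_kW(T_k)$. For large $d$, no $k\le\sqrt d$ is blocking. By Lemma \ref{lem:trees}(a), the exceptional trees with $n$ vertices and diameter $d$ thus have weight at most
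$$Cd^{-2-c}\prod_{k=0}^d(1-e_{m_k})\le Cd^{-6-c}.$$
Summing over $d>\sqrt n/\log n$ gives at most $Cn^{-5/2-c/2}(\log n)^{5+c}$. By Lemma \ref{lem:trees}(b), the trees with $n$ vertices and diameter at most $\sqrt n/\log n$ have total weight at most $2e^{-c(\log n)^2}$. Dividing by the total weight $\asymp n^{-5/2}$ and decreasing $c$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chung} M. K. Chung, S. Seo, N. Adluru and H. K. Vorperian, Hot spots conjecture and its application to modeling tubular structures, in: Machine Learning in Medical Imaging, Springer, 2011, 225--232.

\bibitem{dw} T. Duquesne and M. Wang, Decomposition of L\'evy trees along their diameter, Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017), 539--593.

\bibitem{evans} L. C. Evans, The Fiedler Rose: On the extreme points of the Fiedler vector, arXiv:1112.6323.

\bibitem{fiedler} M. Fiedler, A property of eigenvectors of nonnegative symmetric matrices and its application to graph theory, Czechoslovak Math. J. 25 (1975), 619--633.

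\bibitem{fs} P. Flajolet and R. Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.

\bibitem{gern} H. Gernandt and J. P. Pade, Schur reduction of trees and extremal entries of the Fiedler vector, arXiv:1807.01084.

\bibitem{hersch} J. Hersch, Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques, Comment. Math. Helv. 44 (1969), 354--366.

\bibitem{ls} R. R. Lederman and S. Steinerberger, Extreme values of the Fiedler vector on trees, Linear Algebra Appl. 703 (2024); arXiv:1912.08327.

\bibitem{lef} J. Lef\`evre, Fiedler vectors and elongation of graphs: a threshold phenomenon on a particular class of trees, arXiv:1302.1266.

\bibitem{otter} R. Otter, The number of trees, Ann. of Math. 49 (1948), 583--599.

\bibitem{pineda} S. Pineda Montoya, E. Gallego Gonz\'alez, J. Porras Barrera and J. H. R\'ua Mu\~noz, When the branches fit inside the diameter: extremal entries of Fiedler vectors on trees, arXiv:2612.02764.

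\end{thebibliography}

\end{document}
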